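\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}\renewcommand{\P}{\mathbb P}
\renewcommand{\d}{{\rm d}}\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}\newcommand{\om}{\omega}\newcommand{\1}{\mathbf 1}
\newcommand{\Bcal}{\mathcal B}\newcommand{\Ccal}{\mathcal C}\newcommand{\Ecal}{\mathcal E}
\newcommand{\Hcal}{\mathcal H}\newcommand{\Mcal}{\mathcal M}\newcommand{\Ncal}{\mathcal N}
\newcommand{\Tcal}{\mathcal T}\newcommand{\Xcal}{\mathcal X}
\DeclareMathOperator{\supp}{supp}\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Large deviations for RWRC on all subdiffusive scales]{Large deviations for the local times of a random walk among random conductances on all subdiffusive scales}
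\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}{\small{\bf Abstract:} Consider a random walk in $\Z^d$, $d\ge2$, among bounded i.i.d.\ conductances with $\log\Pr(\om_e\le\eps)\sim-D\eps^{-\eta}$, confined up to time $t$ to a domain of diameter of order $\alpha_t$. We prove an annealed large deviation principle for its local times, jointly on the scale of the domain and on that of the lattice, for every $\eta>0$ and throughout the range $1\ll\alpha_t\ll\sqrt t$. There are three phases: trapping in small regions, slowing down in the whole domain, and homogenisation. We identify the speed and the rate function in each phase and on all phase boundaries. In growing domains, such a principle was previously known only within the second phase. For $\eta<d/2$ we find a discontinuous transition from trapping to homogenisation at $\alpha_t\sim\rho_{\rm c}t^{1/(2\eta+2)}$, and we determine $\rho_{\rm c}$.}
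\end{quote}

\section{Introduction}

Section~\ref{sec:model} describes the model and what is known about it. The results are stated in Section~\ref{sec:main} and motivated in Section~\ref{sec:heur}. Sections~\ref{sec:lb} and~\ref{sec:ub} contain the two halves of the proof.

\subsection{Random walk among random conductances in a growing domain}\label{sec:model}

Let $\om=(\om_e)$ be positive i.i.d.\ weights on the nearest-neighbour bonds of $\Z^d$, with law $\Pr$ and expectation $\langle\cdot\rangle$. Under $\P_x^\om$, the {\it random walk among random conductances} $(X_t)_{t\ge0}$ starts from $x$ and has generator
\[
\Delta^\om h(x)=\sum_{y\sim x}\om_{xy}\big(h(y)-h(x)\big).
\]
Its local times are $\ell_t(x)=\int_0^t\1\{X_r=x\}\,\d r$. We write $e=(x,i)$ for the bond $\{x,x+\mathbf e_i\}$ and say that it is {\it based} at $x$. Put $\nabla_eh=h(x+\mathbf e_i)-h(x)$, and $\xi_e=\xi_i$ for $\xi\in\R^d$. The Dirichlet form is $\Ecal(h)=\sum_e\om_e(\nabla_eh)^2$, and $\Ecal_Q(h)$ denotes the same sum over the bonds based in $Q$.

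For fixed $\om$ and a fixed finite set, the large deviation principle (LDP) for $\frac1t\ell_t$ is due to Donsker and Varadhan \cite{DV75} and G\"artner \cite{G77}. The annealed problem was introduced by K\"onig, Salvi and Wolff \cite{KSW12} under the assumption that, for some $\eta,D\in(0,\infty)$,
\begin{equation}\label{tails}
\log\Pr(\om_e\le\eps)\sim-D\eps^{-\eta},\qquad\eps\downarrow0.
\end{equation}
Put
\begin{equation}\label{young}
p=\frac{2\eta}{\eta+1},\quad K=\Big(1+\frac1\eta\Big)(D\eta)^{\frac1{\eta+1}},\quad\text{so that}\quad K|a|^p=\inf_{w>0}\big(wa^2+Dw^{-\eta}\big).
\end{equation}
Their main theorem states that, on the event that the walk stays in a fixed finite connected set, $\frac1t\ell_t$ satisfies an annealed LDP with speed $t^{p/2}$ and rate function $g^2\mapsto K\|\nabla g\|_p^p$.

The closest later work is that of K\"onig and Wolff \cite{KW13}, where the set has a diverging diameter of order $\alpha_t$. For $\eta>d/2$ they prove an LDP for the rescaled local times \cite[Theorem~1.4]{KW13}. They assume that the conductances are bounded and have a non-decreasing density near zero, and that $\alpha_t^{d+2}\ll t(\log t)^{-(1+\eta)/\eta}$. For $\eta\le d/2$ and $\alpha_t\ll t^{\eta/(d(\eta+1))}$ they obtain bounds on the non-exit probability \cite[Theorem~1.5]{KW13}, but no LDP.

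In the quenched setting, LDPs in growing boxes are proved in \cite[Theorem~1.8]{KW13} and by Flegel, Heida and Slowik \cite{FHS17}. They rest on almost sure homogenisation, for which see also \cite{NSS16}. Flegel \cite{F16} shows that sufficiently heavy polynomial tails at zero localise the principal eigenvector instead. Almost sure results do not control the exponentially rare environments that matter in the annealed problem.

In this paper we prove the annealed LDP for all $\eta$ and all diverging subdiffusive scales in $d\ge2$. Of the additional hypotheses on the conductances in \cite[Theorem~1.4]{KW13}, we keep only boundedness. We do not treat $d=1$.

\subsection{Main result}\label{sec:main}

Throughout, $d\ge2$, the conductances take values in a bounded interval $(0,\om_{\max}]$, and \eqref{tails} holds. Let $G\subset\R^d$ be a bounded connected open set with Lipschitz boundary and $0\in G$. For $1\ll\alpha_t\ll\sqrt t$, put
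\[
B_t=\alpha_tG\cap\Z^d,\qquad L_t=\frac1t\sum_x\ell_t(x)\,\delta_{x/\alpha_t}.
\]
On $\{X_{[0,t]}\subset B_t\}$, the pair $(L_t,\frac1t\ell_t)$ lies in the compact space $\Xcal=\Mcal_1(\overline G)\times\Mcal_{\le1}(\Z^d)$. The first factor carries the weak topology. The second consists of the sub-probability measures $g^2$, with $g\ge0$, and carries the topology of pointwise convergence.

Three quantities enter the rate function. The first is
\begin{equation}\label{chi}
\chi=\inf\big\{\|\nabla g\|_p^p\colon g\in\ell^2(\Z^d),\ \|g\|_2=1\big\}.
\end{equation}
Replacing $g$ by $(|g|-\delta)_+$ shows that nonnegative, finitely supported $g$ suffice here. Put $q=\frac{2d}{d+2}\ge1$. If $\eta\le d/2$, then $p\le q$, and $\chi>0$ by the discrete Sobolev inequality
\begin{equation}\label{sobolev}
\|g\|_2\le C\|\nabla g\|_q,\qquad g\in\ell^2(\Z^d).
\end{equation}

The other two come from the effective conductance. For a lattice cube $Q=x+\{0,\dots,n-1\}^d$, let $Q^\circ=x+\{1,\dots,n-1\}^d$, $\overline Q=x+\{0,\dots,n\}^d$ and
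\[
\Ccal(Q,\xi)=\min\Big\{\sum_{e\text{ based in }Q}\om_e(\xi_e+\nabla_ev)^2\colon\supp v\subset Q^\circ\Big\},\qquad\xi\in\R^d.
\]
By lattice symmetry, $n^{-d}\langle\Ccal(Q,\xi)\rangle=\sigma_n|\xi|^2$ for some number $\sigma_n$. Define
\begin{equation}\label{cell}
\sigma=\inf_n\sigma_n,\qquad\Phi=\inf_n\Phi_n,\qquad\text{where }\Phi_n(\xi)=-n^{-d}\log\big\langle\e^{-\Ccal(Q,\xi)}\big\rangle.
\end{equation}
Thus $\sigma$ is the homogenised conductivity, and $\Phi$ is an annealed counterpart of $\sigma|\xi|^2$. The inequality $\om_ey^2\ge2cy-c^2/\om_e$ with $c=\xi_e/\langle1/\om_e\rangle$ gives $\sigma\ge\langle1/\om_e\rangle^{-1}>0$.

The critical length scale is
\[
\alpha_t^*=t^{1/(2+\min\{2\eta,d\})}.
\]
We assume that $\rho=\lim_{t\to\infty}\alpha_t/\alpha_t^*\in[0,\infty]$ exists, as it always does along subsequences. Write $s=\rho^{-(d+2)/2}$ and $|\xi|_p^p=\sum_i|\xi_i|^p$. The following table defines the speed $\gamma_t$ and the {\it bulk cost} $\Bcal(f)$ of a function $0\le f\in L^2(\R^d)$ that vanishes outside $G$.
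\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|l|l|l}
\text{regime}&\text{parameters}&\gamma_t&\Bcal(f)\\\hline
\rm(I)&\eta<d/2,\ \rho=0&t^{p/2}&0\text{ if }f=0,\ \infty\text{ otherwise}\\
\rm(II)&\eta<d/2,\ 0<\rho<\infty&t^{p/2}&\sigma\rho^{-2}\int|\nabla f|^2\\
\rm(III)&\eta\ge d/2,\ \rho=0&t^{p/2}\alpha_t^{(d-2\eta)/(\eta+1)}&K\int|\nabla f|_p^p\\
\rm(IV)&\eta\ge d/2,\ 0<\rho<\infty&t^{p/2}\alpha_t^{(d-2\eta)/(\eta+1)}&s^{-p}\int\Phi(s\nabla f)\\
\rm(V)&\rho=\infty&t\alpha_t^{-2}&\sigma\int|\nabla f|^2
\end{array}
\]
We set $\Bcal(f)=\infty$ unless $f\in H^1(\R^d)$ in (II) and (V), and unless $f\in W^{1,p}(\R^d)$ in (III) and (IV). There is one exception. If $p=1$ in (III) or (IV), that is, if $d=2$ and $\eta=1$, we admit all $f\in BV(\R^2)$. In that case we write $\mathrm Df=\nabla f\,\d x+\mathrm D^{\rm s}f$ for the Lebesgue decomposition and add $K\sum_i|\mathrm D_i^{\rm s}f|(\R^2)$ to $\Bcal(f)$.

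Suppose that $(\mu,g^2)\in\Xcal$ satisfies
\begin{equation}\label{decomp}
\mu=f^2\,\d x+\|g\|_2^2\,\delta_0+\sum_km_k\delta_{x_k}
\end{equation}
with at most countably many $m_k>0$ and distinct $x_k\in\overline G$, one of which may be the origin. We speak of the {\it trapping case} if $\eta\le d/2$ and $\rho<\infty$. Then $\gamma_t=t^{p/2}$, and we put
\[
\Tcal(\mu,g^2)=K\|\nabla g\|_p^p+K\chi\sum_km_k^{p/2}.
\]
Outside the trapping case, $\Tcal(\mu,g^2)$ is $0$ if $\mu$ has no atoms and $\infty$ otherwise. Finally, let
\[
I(\mu,g^2)=\Bcal(f)+\Tcal(\mu,g^2),
\]
and let $I(\mu,g^2)=\infty$ if there is no representation \eqref{decomp}.

\begin{theorem}[Annealed LDP on all subdiffusive scales]\label{thm:main}
In each of the regimes {\rm(I)--(V)}, the pair $(L_t,\frac1t\ell_t)$ satisfies, under $\langle\P_0^\om(\,\cdot\,\cap\{X_{[0,t]}\subset B_t\})\rangle$, an LDP on $\Xcal$ with speed $\gamma_t$ and rate function $I$. That is, $I$ has compact level sets and, for open $O\subset\Xcal$ and closed $A\subset\Xcal$,
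\begin{align}
\liminf_{t\to\infty}\gamma_t^{-1}\log\big\langle\P_0^\om\big((L_t,\tfrac1t\ell_t)\in O,\ X_{[0,t]}\subset B_t\big)\big\rangle&\ge-\inf_OI,\label{lbound}\\
\limsup_{t\to\infty}\gamma_t^{-1}\log\big\langle\P_0^\om\big((L_t,\tfrac1t\ell_t)\in A,\ X_{[0,t]}\subset B_t\big)\big\rangle&\le-\inf_AI.\label{ubound}
\end{align}
\end{theorem}

For $d\ge2$, the setting of \cite[Theorem~1.4]{KW13} lies in regime (III) with $\eta>d/2$. There we remove the density assumption and the logarithmic restriction. (The rate function is written on $H_0^1(G)$ in \cite{KW13}; ours is its lower semicontinuous envelope.) To our knowledge, no annealed LDP was available in (I), (II), (IV) or (V), or at $\eta=d/2$.

The first corollary is the counterpart of the theorem of \cite{KSW12} for growing sets. The rate function gains a term for the mass that leaves every finite set. Let $\lambda_1$ be the principal Dirichlet eigenvalue of $-\Delta$ in $G$, with $L^2$-normalised eigenfunction $f_1$.

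\begin{cor}[Unscaled local times and non-exit probability]\label{cor:exit}
Assume {\rm(I)}, {\rm(II)}, or {\rm(III)} with $\eta=d/2$. Put $\psi(m)=K\chi m^{p/2}$ if $\rho=0$, and $\psi(m)=\min\{K\chi m^{p/2},\sigma\lambda_1\rho^{-2}m\}$ in {\rm(II)}. Then, under the measures of Theorem~\ref{thm:main}, $\frac1t\ell_t$ satisfies an LDP on $\Mcal_{\le1}(\Z^d)$ with speed $t^{p/2}$ and rate function
\[
g^2\mapsto K\|\nabla g\|_p^p+\psi\big(1-\|g\|_2^2\big),
\]
and $\log\langle\P_0^\om(X_{[0,t]}\subset B_t)\rangle\sim-\psi(1)t^{p/2}$.

In {\rm(II)}, put $\rho_{\rm c}=(\sigma\lambda_1/(K\chi))^{1/2}$ and condition the annealed law on $X_{[0,t]}\subset B_t$. Then $L_t$ approaches the set of Dirac measures in probability if $\rho<\rho_{\rm c}$, and converges in probability to $f_1^2\,\d x$ if $\rho>\rho_{\rm c}$.
\end{cor}

\begin{proof}
We minimise $I$ and apply the contraction principle. In (II), $\Bcal(f)\ge\sigma\lambda_1\rho^{-2}\|f\|_2^2$, with equality exactly for multiples of $f_1$. In (III) with $\eta=d/2$, we have $\Bcal(f)\ge K\chi\|f\|_2^p$. For smooth $f$ this follows by inserting $f(\cdot/n)$ into \eqref{chi}, and in general by the approximation in Step~1 of Section~\ref{sec:lb}.\footnote{The vanishing of the continuum infimum stated in \cite[Proposition~1.6(ii)]{KW13} thus requires $\eta<d/2$.} Also $\|\nabla g\|_p^p\ge\chi\|g\|_2^p$. Since $m\mapsto m^{p/2}$ is strictly concave, a minimiser puts all the available mass either into one atom or into $f$.
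\end{proof}

Let $\lambda^\om(B)$ be the smallest eigenvalue of $-\Delta^\om$ in $B$ with zero boundary condition. Its tails in growing boxes were left undetermined for $\eta<d/2$ in \cite[Section~1.5]{KW13}.

\begin{cor}[Lower tails of the principal eigenvalue]
If $\eta\le d/2$ and $1\ll r_\eps\ll\eps^{-1/2}$, then
\[
\lim_{\eps\downarrow0}\eps^\eta\log\Pr\big(\lambda^\om(r_\eps G\cap\Z^d)\le\eps\big)=-D\chi^{\eta+1}.
\]
\end{cor}

\begin{proof}
By \cite[Corollary~1.3]{KSW12}, the formula holds for a fixed finite connected $B\ni0$ if the infimum in \eqref{chi} is restricted to $\supp g\subset B$. Monotonicity in the domain gives the lower bound. For the upper bound, take $t=D\eta(\chi/\eps)^{\eta+1}$ and $\alpha_t=r_\eps$, so that $\rho=0$ and $\min I=K\chi$. Proposition~\ref{prop:env} below and compactness of $\Xcal$ give $\langle\e^{-t\lambda^\om(B_t)}\rangle\le\exp\{-(K\chi+o(1))t^{p/2}\}$. Now use Markov's inequality and $t\eps-K\chi t^{p/2}=-D\chi^{\eta+1}\eps^{-\eta}$.
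\end{proof}

\subsection{Heuristic derivation}\label{sec:heur}

Nothing in this section is used in the proofs. On the exponential scale, the walk pays $t\Ecal(h)$ for the profile $\frac1t\ell_t\approx h^2$, and the environment pays $D\om_e^{-\eta}$ for each small conductance. Three strategies compete.

The environment can build a trap on a bounded number of bonds. By \eqref{young} and \eqref{chi}, keeping mass $m$ in it costs $K\chi m^{p/2}t^{p/2}$. On the scale $\alpha_t$, a trap appears as an atom. Alternatively, all conductances in $B_t$ can be small, and $h=\alpha_t^{-d/2}f(\cdot/\alpha_t)$. With $s_t=(t\alpha_t^{-d-2})^{1/2}$, this costs $\alpha_t^dK\int|s_t\nabla f|_p^p$. Finally, the environment can be typical, and the same profile costs $\alpha_t^d\sigma\int|s_t\nabla f|^2$.

If $s_t$ is of order one, the last two strategies merge: the law of the conductances changes by an amount of order one per bond, and the optimal cost per site is $\Phi(s\nabla f)$. The speed $\gamma_t$ is of the order of the smallest of the three costs. Where the cost of a trap and that of a bulk profile have the same order, the walk can divide its time between them, and the costs add.

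Two points need particular care. In the lower bound, the walk has to travel between distant regions, and forcing it along a path is too expensive when $\gamma_t\ll\alpha_t$. In the upper bound, homogenisation must hold outside an event that is superexponentially small on the scale $\gamma_t$, although traps occur on precisely that scale in (II). We therefore prove it for truncated profiles, and treat the part above the truncation level by concentration-compactness.

\section{Proof of Theorem~\ref{thm:main}}

Since $\Xcal$ is compact, it suffices to prove matching bounds for small neighbourhoods of each point $z=(\mu,g^2)$. This also gives the lower semicontinuity of $I$; see \cite[Theorem~4.1.11]{DZ98}.

{\it In regime {\rm(V)} we drop the second coordinate throughout} and prove the LDP for $L_t$ with rate function $I(\cdot,0)$. This is enough. Indeed, for every $r>0$, the event $\{\ell_t(x)\ge\delta t\}$ is eventually contained in $\{L_t(\{|y|\le r\})\ge\delta\}$. As $I(\cdot,0)$ is a good rate function that is infinite on measures with atoms, the pair is then exponentially equivalent to $(L_t,0)$.

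We write $\alpha=\alpha_t$, $s_t=(t\alpha^{-d-2})^{1/2}$ and $\theta_t=(\log t)^{-2/\eta}$, and we omit $\om$ from $\P^\om$ and $\Delta^\om$. Constants $c,C$ do not depend on $t$ or $\om$, and $t$ is always large. Fix an open cube $\Gamma\supset\overline G$, and let $\Lambda$ be the set of bonds with an endpoint in $\alpha\Gamma$. A {\it profile} is a function $h\colon\Z^d\to[0,1]$ with $\|h\|_2=1$ and support in $\alpha\Gamma$. We put $z_t(h)=(\sum_xh(x)^2\delta_{x/\alpha},h^2)$.

The definitions give
\begin{equation}\label{speeds}
\begin{aligned}
&\gamma_t\le C\min\{t\alpha^{-2},t^{p/2}\}&&\text{in all regimes},\\
&t\alpha^{-2}=\alpha^ds_t^2\le C\gamma_t&&\text{in (II), (IV), (V)},\\
&\gamma_t=\alpha^ds_t^p\ge c\,t^{d/(d+2)}\gg\alpha\log t&&\text{in (III), (IV)}.
\end{aligned}
\end{equation}
Moreover, $s_t\to\infty$ in (III) and $s_t\to s$ in (IV).

By \eqref{tails}, $\langle\exp\{D'\om_e^{-\eta}\}\rangle<\infty$ for $D'<D$. Restricting to $\{\om_e\le w\}$, with $w$ optimal in \eqref{young}, we also get, for every $\delta>0$,
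\begin{equation}\label{laplace}
-\log\langle\e^{-a^2\om_e}\rangle\le(K+\delta)|a|^p+C_\delta,\qquad\text{hence}\qquad0\le\Phi(\xi)\le\Phi_1(\xi)\le(K+\delta)|\xi|_p^p+dC_\delta.
\end{equation}
If a cube is tiled by smaller ones, the sum of their minimisers is admissible for the large cube. Hence $\sigma_{n!}\downarrow\sigma$ and $\Phi_{n!}\downarrow\Phi$. Each $\Phi_n$ is continuous, so $\Phi$ is upper semicontinuous.

A family of events $\Ncal_t$ is {\it negligible} if $\gamma_t^{-1}\log\Pr(\Ncal_t)\to-\infty$. Given countably many negligible families $\Ncal_t^l$, the union $\bigcup_{l\le l_t}\Ncal_t^l$ is negligible if $l_t\to\infty$ slowly enough. To {\it discard} the families means to remove this union. A sequence of remaining environments then avoids each family eventually.

\subsection{Proof of the lower bound}\label{sec:lb}

We begin with two lemmas for a fixed environment. Let $G'$ be compact and $G''$ open and connected, with $G'\subset G''$ and $\overline{G''}\subset G$. Put $B'=\alpha G'\cap\Z^d$ and $B''=\alpha G''\cap\Z^d$. Fix $N\ge1$, let $\zeta$ be an independent exponential time with parameter $N\alpha^{-2}$, and define
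\[
R\Psi(x)=\E_x\big[\Psi(X_\zeta);\,X_{[0,\zeta]}\subset B''\big].
\]
The first lemma bounds the cost of travelling from one distribution to another. It adapts the logarithmic energy estimate of Moser \cite{M61}.

\begin{lemma}\label{lem:travel}
Fix $k\ge1$. For probability measures $\pi,\pi'$ on $B'$, the inequality
\begin{equation}\label{travel}
\pi(\log R\Psi)\ge\pi'(\log\Psi)-a\qquad\text{for all }\Psi\colon B''\to[0,1]
\end{equation}
holds with the following values of $a$, where $C$ may depend on $G',G'',N$ and $k$:
\begin{itemize}
\item[(a)] $a=C\alpha\log t$, if $\om_e\ge1/t$ for all $e\in\Lambda$;
\item[(b)] $a=C(\log t)^{2+1/\eta}$, if in addition $\om_e<\theta_t$ for at most $k$ bonds $e\in\Lambda$;
\item[(c)] $a=C$, if $\sum_{e\in\Lambda}1/\om_e\le k\alpha^d$ and $\pi,\pi'\le k\alpha^{-d}$ pointwise.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $\Psi$ does not vanish identically on $B'$. The function $u=R\Psi$ solves $\Delta u=N\alpha^{-2}(u-\Psi)$ in $B''$. It is positive on the connected component of $B''$ that contains $B'$. Call a lattice cube $Q$ of side $r$ {\it interior} if the concentric cube of side $3r$ lies in this component. For such $Q$, put $\phi=(1-\dist(\cdot,Q)/r)_+$. Then
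\[
N\alpha^{-2}\sum_x\phi(x)^2\Big(1-\frac{\Psi(x)}{u(x)}\Big)=\sum_{\{x,y\}}\om_{xy}\Big[\phi(x)^2\Big(\frac{u(y)}{u(x)}-1\Big)+\phi(y)^2\Big(\frac{u(x)}{u(y)}-1\Big)\Big].
\]
Each square bracket is at least $-(\phi(x)-\phi(y))^2$. If $x,y\in Q$, it is at least $(\log u(x)-\log u(y))^2$. Since $r\le C\alpha$, we obtain
\begin{equation}\label{cacc}
\sum_{e\subset Q}\om_e(\nabla_e\log u)^2+N\alpha^{-2}\sum_{x\in Q}\frac{\Psi(x)}{u(x)}\le Cr^{d-2}.
\end{equation}
The set $B'$ is covered by a bounded number of interior cubes with side of order $\alpha$. Hence $\sum_{B'}\Psi/u\le C\alpha^d$, and Jensen's inequality gives
\[
\pi'(\log\Psi)\le\pi'(\log u)+\log\big(C\alpha^d\max\pi'\big).
\]
The last term is at most $C\log t$, and at most $C$ in case (c). It remains to bound $|\pi(\log u)-\pi'(\log u)|$.

(a) The equation for $u$ gives $\om_{xy}u(y)\le(2d\om_{\max}+N)u(x)$ for $x\in B''$. So $|\nabla_e\log u|\le C\log t$ within the component. Any two points of $B'$ are joined in it by a path of length at most $C\alpha$.

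(b) By the $\ell^1$-Poincar\'e inequality, the mean deviation of $\log u$ from its average over an interior cube $Q$ is at most
\begin{equation}\label{osc}
Cr^{1-d}\sum_{e\subset Q}|\nabla_e\log u|.
\end{equation}
Use the bound from (a) on the $k$ exceptional bonds, and Cauchy--Schwarz with \eqref{cacc} on the others. This bounds \eqref{osc} by $C(\log t+\theta_t^{-1/2})$. For $x,y\in B'$, there is a chain of at most $C\log t$ interior cubes from $\{x\}$ to $\{y\}$ in which consecutive cubes are nested and have comparable volumes. To construct it, increase the side geometrically up to $c\alpha$, cross $G''$ in a bounded number of steps, and decrease the side again. The averages of $\log u$ over consecutive cubes differ by at most $C(\log t+\theta_t^{-1/2})$, and (b) follows.

(c) Now Cauchy--Schwarz and \eqref{cacc} bound \eqref{osc} by a constant whenever $r\ge c\alpha$. Chaining such cubes gives $\sum_{B'}|\log u-m|\le C\alpha^d$ for some $m\in\R$. As $\pi,\pi'\le k\alpha^{-d}$, the claim follows.
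\end{proof}

The second lemma uses the change of measure of \cite{DV75}. We have no control on the mixing time of the transformed walk. We therefore concatenate pieces of its trajectories in the right proportions.

\begin{lemma}\label{lem:qlb}
For $l\in\N$ and $\delta\in(0,1)$ there is $n=n(l,\delta)$ with the following property. Let $h$ be a profile and $\pi_0$ a probability measure, both supported in $B'$, and let $V\colon\Z^d\to[-1,1]^l$. Suppose that \eqref{travel} holds with some $a\ge0$ whenever $\pi'\le nh^2$ and either $\pi\le nh^2$ or $\pi=\pi_0$. Then
\begin{multline*}
\P_{\pi_0}\Big(\Big|\sum_xV(x)\big(\tfrac1t\ell_t(x)-h(x)^2\big)\Big|_\infty\le\delta,\ X_{[0,t]}\subset B''\Big)\\
\ge\exp\big\{-(1+\delta)t\Ecal(h)-na-n^2\big\}-n\exp\big\{-Nt/(n\alpha)^2\big\}.
\end{multline*}
\end{lemma}

\begin{proof}
Partition $[-1,1]^l$ into $m$ cells of diameter at most $\delta/4$, and choose a point $y_j$ in the $j$-th cell. Let $n>m$ and $\tau=t/(n-m)$. Let $\widehat\P_x$ be the law of the chain on $S=\supp h$ with jump rates $\om_{xy}h(y)/h(x)$. It is reversible with respect to $h^2$, and we write $\widehat\P$ for its law with initial distribution $h^2$. On $\{X_{[0,\tau]}\subset S\}$, the density of $\widehat\P_x$ with respect to $\P_x$ up to time $\tau$ is
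\[
\Xi=\frac{h(X_\tau)}{h(X_0)}\exp\Big\{-\int_0^\tau\frac{\Delta h}h(X_r)\,\d r\Big\},\qquad\text{so that}\qquad\widehat\E[\log\Xi]=\tau\Ecal(h).
\]
Let $A_j$ be the event that $X_{[0,\tau]}\subset S$ and that $\frac1\tau\int_0^\tau V(X_r)\,\d r$ lies in the $j$-th cell. Put $r_j=\widehat\P(A_j)$, and ignore cells with $r_j=0$. By stationarity,
\begin{equation}\label{mean}
\Big|\sum_jr_jy_j-\sum_xV(x)h(x)^2\Big|_\infty\le\delta/4.
\end{equation}

Let $\pi_j$ and $\pi_j'$ be the laws of $X_0$ and $X_\tau$ under $\widehat\P(\cdot\,|A_j)$. Both are at most $h^2/r_j$. Put $P_j\Psi(x)=\E_x[\Psi(X_\tau);A_j]$. For $x\in\supp\pi_j$, Jensen's inequality gives
\[
\log P_j\Psi(x)\ge\log\widehat\P_x(A_j)+\widehat\E_x\big[\log\Psi(X_\tau)-\log\Xi\,\big|\,A_j\big].
\]
Integrate this against $\pi_j(x)=h(x)^2\widehat\P_x(A_j)/r_j$. By convexity of $y\log y$, the first term contributes at least $\log r_j$. Thus
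\begin{equation}\label{piece}
\pi_j(\log P_j\Psi)\ge\pi_j'(\log\Psi)-a_j,\qquad a_j=\widehat\E[\log\Xi\,|A_j]-\log r_j.
\end{equation}
The choice $\Psi=1$ shows that $a_j\ge0$. Also $\sum_jr_ja_j\le\tau\Ecal(h)+\log m$.

Let $j_1,\dots,j_{n'}$ be a list that contains each $j$ exactly $\lfloor nr_j\rfloor$ times. Then $n-m\le n'\le n$, and $r_j\ge1/n$ for every listed $j$. Apply Jensen's inequality once, and then \eqref{travel} and \eqref{piece} alternately. This gives
\[
\log\pi_0\big(RP_{j_1}RP_{j_2}\cdots RP_{j_{n'}}1\big)\ge-na-n\tau\Ecal(h)-n\log m.
\]
The argument of the logarithm is the probability that the walk performs, without leaving $B''$, pieces of the types $A_{j_1},\dots,A_{j_{n'}}$, each preceded by an independent exponential time. The pieces last $n'\tau\in[t,t+m\tau]$ in total, so $X_{[0,t]}\subset B''$ on this event.

Except with probability $n\exp\{-Nt/(n\alpha)^2\}$, all the exponential times are at most $t/n^2$. In that case $\frac1t\int_0^tV(X_r)\,\d r$ is within $\delta/4+O(m/n)$ of $\sum_jr_jy_j$. In view of \eqref{mean}, the lemma follows for $n$ large.
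\end{proof}

We now prove \eqref{lbound}. Fix $z=(\mu,g^2)\in O$ with $I(z)<\infty$, represented as in \eqref{decomp}.

\medskip\noindent{\it Step 1: Regularisation.} We show that one may assume the following: $f\in C_c^\infty(G)$, $g$ has finite support, and there are finitely many $x_k$, all in $G\setminus\{0\}$.

Since $\partial G$ is Lipschitz, there are a finite smooth partition of unity $(\phi_l)$ near $\overline G$ and mollifiers $\varrho_{l,n}=n^d\varrho_l(n\,\cdot)$, supported in inward cones, such that $f_n=\sum_l(\phi_lf)*\varrho_{l,n}$ belongs to $C_c^\infty(G)$. We have $f_n\to f$ in $L^2$ and
\[
\nabla f_n=\sum_l(\phi_l\mathrm Df)*\varrho_{l,n}+\sum_l(f\nabla\phi_l)*\varrho_{l,n}.
\]
The second sum tends to zero in $L^2$. By Lebesgue's differentiation theorem, $\nabla f_n\to\nabla f$ almost everywhere. If $f$ is in $H^1$ or in $W^{1,p}$, then $f_n\to f$ in that space. In the $BV$ case, $\limsup\int|\nabla f_n|_1\le\sum_i|\mathrm D_if|(\R^2)$.

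Replace $g$ by $(g-1/n)_+$. Keep the first $n$ atoms $m_k\delta_{x_k}$, and move them by at most $1/n$ to distinct points of $G\setminus\{0\}$. Normalise the total mass by a factor tending to one, which preserves the above properties of $f_n$. The resulting points $z_n$ converge to $z$, and $\limsup\Tcal(z_n)\le\Tcal(z)$. Moreover, $\limsup\Bcal(f_n)\le\Bcal(f)$. This is immediate except in (IV). There we apply Fatou's lemma on $G$ to the nonnegative functions
\[
(K+\delta)|s\nabla f_n|_p^p+dC_\delta-\Phi(s\nabla f_n),
\]
use the upper semicontinuity of $\Phi$, and let $\delta\downarrow0$. As $O$ is open, it suffices to treat the $z_n$.

\medskip\noindent{\it Step 2: A trial profile.} Fix $\eps>0$. Let $G'\subset G$ be a compact neighbourhood of $\supp f$, the origin and the $x_k$. Choose finitely supported $g_k\ge0$ with $\|g_k\|_2^2=m_k$ such that
\[
w_t=g+\sum_kg_k(\,\cdot-\lfloor\alpha x_k\rfloor)\qquad\text{satisfies}\qquad K\|\nabla w_t\|_p^p\le\Tcal(z)+\eps.
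\]
Outside the trapping case, $w_t=0$. The set $T=\{e\colon\nabla_ew_t\ne0\}$ has bounded cardinality.

Tile $\Z^d$ by cubes $Q$ of a fixed side $n$. Let $\xi_Q=\nabla f(x/\alpha)$, where $x$ is the smallest corner of $Q$. Let $\mathcal Q$ be the set of tiles in which no bond of $T$ is based, and let $v_Q$ be the minimiser in $\Ccal(Q,\xi_Q)$. The maximum principle gives $|v_Q|\le Cn|\xi_Q|$. Define
\[
b_t=\alpha^{-d/2}f(\cdot/\alpha)+\alpha^{-1-d/2}\sum_{Q\in\mathcal Q}v_Q,\qquad h_t=\frac{|b_t+w_t|}{\|b_t+w_t\|_2}.
\]
Uniformly in $\om$, the denominator tends to one and $z_t(h_t)\to z$. Also $\supp h_t\subset B'$, and $h_t\le C\alpha^{-d/2}$ in (V). We claim that, for suitable $n$,
\begin{equation}\label{trial}
\big\langle\e^{-t\Ecal(h_t)}\1_{A_t}\big\rangle\ge\e^{-(I(z)+4\eps)\gamma_t}.
\end{equation}
Here $A_t$ is an event on which $\om$ satisfies the condition of Lemma~\ref{lem:travel}(a) in (III) and (IV), that of (b) in (I) and (II), and that of (c) in (V). The event $\{\min_\Lambda\om_e<1/t\}$ has probability at most $|\Lambda|\e^{-ct^\eta}$ and is negligible by \eqref{speeds}. It can therefore be removed from $A_t$ at the end.

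In (III), take $n=1$, so that $h_t$ is deterministic. Then
\[
t^{p/2}\|\nabla h_t\|_p^p\le\gamma_t\Big(\int|\nabla f|_p^p+\|\nabla w_t\|_p^p+o(1)\Big).
\]
Hence \eqref{trial} follows from independence, \eqref{laplace} and $\alpha^d\ll\gamma_t$.

In the other regimes, either $f=0$ or $\alpha^ds_t^2\le C\gamma_t$. For $e$ based in $Q\in\mathcal Q$, we have $\alpha^{1+d/2}\nabla_eb_t=(\xi_Q)_e+\nabla_ev_Q+O(1/\alpha)$. The left-hand side is bounded on all bonds. Therefore, uniformly in $\om$,
\begin{equation}\label{trialenergy}
t\Ecal(h_t)\le\sum_{Q\in\mathcal Q}\Ccal(Q,s_t\xi_Q)+(1+o(1))\,t\sum_{e\in T}\om_e(\nabla_ew_t)^2+o(\gamma_t).
\end{equation}
The two sums are independent. By \eqref{laplace}, the second one contributes a factor of at least $\exp\{-(\Tcal(z)+\eps+o(1))\gamma_t\}$ to \eqref{trial}.

In (IV), the first sum contributes
\[
\exp\Big\{-\sum_{Q\in\mathcal Q}n^d\Phi_n(s_t\xi_Q)\Big\}=\exp\Big\{-\gamma_t\Big(s^{-p}\int\Phi_n(s\nabla f)+o(1)\Big)\Big\}.
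\]
By dominated convergence, $s^{-p}\int\Phi_n(s\nabla f)\le\Bcal(f)+\eps$ if $n$ is a large factorial.

In (I) the first sum vanishes. In (II) and (V) it equals $s_t^2\sum_Q\Ccal(Q,\xi_Q)$, and $\alpha^{-d}\sum_Q\Ccal(Q,\xi_Q)\to\sigma_n\int|\nabla f|^2$ in probability. In these three regimes, let $A_t$ be the event that
\[
\sum_{Q\in\mathcal Q}\Ccal(Q,s_t\xi_Q)\le(\Bcal(f)+\eps)\gamma_t,\qquad\min_{\Lambda\setminus T}\om_e\ge\theta_t,\qquad\sum_{\Lambda\setminus T}1/\om_e\le2|\Lambda|\langle1/\om_e\rangle.
\]
It is independent of $(\om_e)_{e\in T}$. For $n$ a large factorial, its probability tends to one, since $\Pr(\om_e<\theta_t)\le\e^{-c(\log t)^2}$. Recalling that $T=\emptyset$ in (V), we obtain \eqref{trial} in all regimes.

\medskip\noindent{\it Step 3: Conclusion.} For small $\delta$, the set $O$ contains all points at which finitely many test integrals differ by at most $3\delta$ from their values at $z$. The test functions can be taken to be Lipschitz functions $\varphi\colon\R^d\to[-1,1]$ for the first coordinate and indicators of sites for the second. Let $V$ consist of the functions $\varphi(\cdot/\alpha)$ and these indicators.

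In (I)--(IV), take $\pi_0=\delta_0$. In (V), where no indicators occur, let $\pi_0$ be uniform on $\{x\colon|x|\le r\alpha\}$. Choose $r$ so small that this set lies in $B'$, and that shifts of length at most $r$ map $G''$ into $G$ and change each $\varphi$ by at most $\delta$.

In either case, the expectation over $\om$ of the probability in Lemma~\ref{lem:qlb}, with $h=h_t$, is a lower bound for the annealed probability in \eqref{lbound}. In (V) this uses the shift invariance of $\Pr$. On $A_t$, Lemma~\ref{lem:travel} and \eqref{speeds} allow $a=o(\gamma_t)$ for any fixed $N$. By Jensen's inequality and \eqref{trial}, the annealed probability is thus at least
\[
\exp\big\{-(1+\delta)(I(z)+4\eps)\gamma_t-o(\gamma_t)\big\}-n\exp\big\{-Nt/(n\alpha)^2\big\},
\]
with $n=n(l,\delta)$ from Lemma~\ref{lem:qlb}. Since $t\alpha^{-2}\ge c\gamma_t$, the second term is of smaller order if $N$ is large. Letting $\delta,\eps\downarrow0$ proves \eqref{lbound}.\qed

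\subsection{Proof of the upper bound}\label{sec:ub}

A standard estimate reduces the upper bound to a statement about the environment.

\begin{lemma}\label{lem:qub}
Let $B\subset\Z^d$ be finite, $\pi\in\Mcal_1(B)$, and $A\subset\Mcal_1(B)$ compact and convex. Then
\[
\P_\pi\big(\tfrac1t\ell_t\in A\big)\le\|\pi\|_2|B|^{1/2}\exp\big\{-t\min\{\Ecal(h)\colon h\ge0,\ h^2\in A\}\big\}.
\]
\end{lemma}

\begin{proof}
For $V\colon B\to\R$, let $\beta(V)=\max_{h^2\in\Mcal_1(B)}[(V,h^2)-\Ecal(h)]$ be the top eigenvalue of $\Delta+V$ in $B$. The Feynman--Kac formula gives $\E_\pi[\e^{(V,\ell_t)};X_{[0,t]}\subset B]\le\|\pi\|_2|B|^{1/2}\e^{t\beta(V)}$. By Markov's inequality, the assertion holds with $\sup_V\min_{h^2\in A}[(V,h^2)-\beta(V)]$ in place of the minimum. The minimax theorem allows us to exchange $\sup$ and $\min$. Since $h^2\mapsto\Ecal(h)$ is convex and continuous, $\sup_V[(V,h^2)-\beta(V)]=\Ecal(h)$.
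\end{proof}

Let $U$ range over the closed convex neighbourhoods of $z$ in $\Mcal_1(\overline\Gamma)\times\Mcal_{\le1}(\Z^d)$. Let $\lambda_t(U)$ be the minimum of $\Ecal(h)$ over the profiles with $z_t(h)\in U$, with $\min\emptyset=\infty$.

\begin{prop}\label{prop:env}
For every $z\in\Xcal$,
\[
\inf_U\limsup_{t\to\infty}\gamma_t^{-1}\log\big\langle\e^{-t\lambda_t(U)}\big\rangle\le-I(z).
\]
\end{prop}

To deduce the local form of \eqref{ubound}, apply Lemma~\ref{lem:qub} with $B=\alpha\Gamma\cap\Z^d$. In (I)--(IV), take $\pi=\delta_0$; the prefactor is harmless because $\gamma_t\gg\log t$. In (V), let $\pi$ be uniform on $\{x\colon|x|\le r\alpha\}$, so that the prefactor is bounded. If $r$ and a neighbourhood $U'$ of $\mu$ are small enough, shift invariance gives
\[
\big\langle\P_0(L_t\in U',X_{[0,t]}\subset B_t)\big\rangle\le\big\langle\P_\pi(L_t\in U,X_{[0,t]}\subset B)\big\rangle.
\]

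It remains to prove the proposition, for which we need four lemmas. The first is a lattice version of Lions' second concentration-compactness lemma \cite{L85}. See \cite{HL21} for a related discrete principle, and \cite{MV16} for occupation measure LDPs in which the costs of distant lumps add up.

\begin{lemma}\label{lem:cc}
Let $\eta\le d/2$. Let $w_t\ge0$ be supported in $\alpha\Gamma$, with $\|w_t\|_2\le1$ and $|\supp w_t|=o(\alpha^{2\eta})$. Suppose that, along a sequence, $w_t\to g$ pointwise, and that
\[
\sum_xw_t(x)^2\delta_{x/\alpha}\to\nu,\qquad\sum_{e=(x,i)}|\nabla_ew_t|^p\delta_{x/\alpha}\to\kappa
\]
weakly, with $\kappa$ finite. Then $\nu=\|g\|_2^2\delta_0+\sum_km_k\delta_{x_k}$ for some $m_k>0$ and distinct $x_k$, and
\[
\kappa\ge\|\nabla g\|_p^p\,\delta_0+\chi\sum_km_k^{p/2}\delta_{x_k}.
\]
\end{lemma}

\begin{proof}
Let $\varphi\ge0$ be bounded and Lipschitz, and $\varphi_t=\varphi(\cdot/\alpha)$. Since $\frac1p-\frac12=\frac1{2\eta}$, H\"older's inequality gives
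\[
\|\nabla(\varphi_tw_t)-\varphi_t\nabla w_t\|_p\le C\alpha^{-1}\|w_t\|_p\le C\alpha^{-1}|\supp w_t|^{1/(2\eta)}\to0.
\]
The Brezis--Lieb lemma \cite{BL83} states that $\|a_t\|_r^r-\|a_t-a\|_r^r\to\|a\|_r^r$ if $a_t$ is bounded in $\ell^r$, $0<r<\infty$, and $a_t\to a$ pointwise. With $\nu'=\nu-\|g\|_2^2\delta_0$ and $\kappa'=\kappa-\|\nabla g\|_p^p\delta_0$, it yields
\[
\|\varphi_tw_t-\varphi(0)g\|_2^2\to\int\varphi^2\,\d\nu',\qquad\|\nabla(\varphi_tw_t-\varphi(0)g)\|_p^p\to\int\varphi^p\,\d\kappa'.
\]
So $\nu',\kappa'\ge0$, and $\chi(\int\varphi^2\d\nu')^{p/2}\le\int\varphi^p\d\kappa'$ by \eqref{chi}. By approximation, $\chi\nu'(A)^{p/2}\le\kappa'(A)$ for compact sets $A$, and then for Borel sets. The complement of the atoms of $\kappa'$ can be split into $n$ sets of $\kappa'$-measure at most $C/n$. Its $\nu'$-measure is thus at most $Cn^{1-2/p}\to0$. Hence $\nu'$ is purely atomic, and the choice $A=\{x_k\}$ completes the proof.
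\end{proof}

\begin{lemma}\label{lem:clamp}
Let $Q$ be a lattice cube, $r(x)=\dist(x,\Z^d\setminus Q^\circ)$, and $l$ an affine function with gradient $\xi$. For every $u\colon\Z^d\to\R$,
\[
\Ccal(Q,\xi)\le\Ecal_Q(u)+2d\om_{\max}(1+|\xi|)^2\,\big|\{x\in\overline Q\colon|u(x)-l(x)|>r(x)\}\big|.
\]
\end{lemma}

\begin{proof}
The function $\tilde u=\max\{l-r,\min\{u,l+r\}\}$ equals $l$ outside $Q^\circ$, so $\Ccal(Q,\xi)\le\Ecal_Q(\tilde u)$. In $\overline Q$ it differs from $u$ only at the sites counted on the right. On bonds touching these sites, use $|\nabla_e\tilde u|\le\max\{|\nabla_eu|,1+|\xi|\}$.
\end{proof}

Next we bound energies from below by means of flows. This duality is classical in homogenisation \cite{JKO94}. We need flows that are bounded and local, since these obey exponential laws of large numbers.

For a function $Y$ of $\om$, let $Y(x)$ be its value in the environment shifted by $x$. Call $Y$ {\it local} if it depends on finitely many conductances. A {\it flow} is a vector $j=(j_1,\dots,j_d)$ of bounded local functions with $\sum_i(j_i(x)-j_i(x-\mathbf e_i))=0$. Write $\om_i=\om_{(0,i)}$. Let $\Hcal$ be the Hilbert space of random vectors with inner product $(j,j')_\Hcal=\langle\sum_ij_ij_i'/\om_i\rangle$. Let $j^\xi$ be the orthogonal projection of $(\om_i\xi_i)_i$ onto the closure of the space of flows.

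\begin{lemma}\label{lem:flow}
There is a symmetric matrix $\Sigma\ge\sigma\,\mathrm{Id}$ such that $\langle j^\xi\rangle=\Sigma\xi$ and $(j^\xi,j^{\xi'})_\Hcal=\xi'\cdot\Sigma\xi$.
\end{lemma}

\begin{proof}
By the projection property, $(j^\xi,j^{\xi'})_\Hcal=\xi'\cdot\langle j^\xi\rangle$. So we only have to show that $\|j^\xi\|_\Hcal^2\ge\sigma|\xi|^2$.

The variables $\psi_i=j_i^\xi/\om_i$ are integrable, and $\langle(\psi-\xi)\cdot j\rangle=0$ for every flow $j$. Constant flows give $\langle\psi\rangle=\xi$. For $i\ne k$ and bounded local $Y$, take the flow with $j_i=Y-Y(-\mathbf e_k)$, $j_k=Y(-\mathbf e_i)-Y$ and all other components zero. As $Y$ is arbitrary, $\psi_i(\mathbf e_k)-\psi_i=\psi_k(\mathbf e_i)-\psi_k$ almost surely. Hence there is a random function $u$ with $u(0)=0$ and $\nabla_{(x,i)}u=\psi_i(x)$.

Let $Q=\{0,\dots,n-1\}^d$. The $L^1$ ergodic theorem, applied along each coordinate direction, gives $\max_{x\in\overline Q}\langle|u(x)-\xi\cdot x|\rangle=o(n)$. So the expected number of sites counted in Lemma~\ref{lem:clamp} is $o(n^d)$. Therefore
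\[
\sigma|\xi|^2\le n^{-d}\langle\Ecal_Q(u)\rangle+o(1)=\|j^\xi\|_\Hcal^2+o(1).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:hom}
In regimes {\rm(II)} and {\rm(V)} there are negligible events $\Ncal_t$ with the following property. Along a sequence $t\to\infty$, let $\om^t\notin\Ncal_t$ and $u_t\colon\Z^d\to[0,k]$, with $k$ fixed. Suppose that $u_t(\lfloor\alpha\,\cdot\rfloor)\to u$ in $L^1(\R^d)$, where $u=0$ outside $G$. Then, with $\Ecal$ evaluated in $\om^t$,
\[
\liminf\alpha^{2-d}\Ecal(u_t)\ge\sigma\int|\nabla u|^2.
\]
The right-hand side is read as $\infty$ if $u\notin H^1(\R^d)$.
\end{lemma}

\begin{proof}
Put $\bar\eta=\min\{\eta,1\}$. We first note that
\begin{equation}\label{room}
\gamma_t\ll\alpha^{d-1+\bar\eta}\le\alpha^d.
\end{equation}
For $\eta\ge d/2$ this says $t\alpha^{-2}\ll\alpha^d$, which holds in (V). For $\eta<d/2$ we have $\gamma_t\le C\alpha^{2\eta}$, and $2\eta<\min\{d,d-1+\eta\}$ because $d\ge2$.

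For $\vartheta>0$, let $Y_e^\vartheta=\min\{1/\om_e,\alpha\}\1\{\om_e<\vartheta\}$. With $\beta=\frac D2\alpha^{\bar\eta-1}$ we have $\beta Y_e^\vartheta\le\frac D2\om_e^{-\bar\eta}$. Thus
\[
\log\big\langle\e^{\beta Y_e^\vartheta}\big\rangle\le\beta\,\big\langle\om_e^{-1}\exp\{\tfrac D2\om_e^{-\bar\eta}\};\ \om_e<\vartheta\big\rangle,
\]
and the last expectation vanishes as $\vartheta\downarrow0$. So for each $l\in\N$ there is $\vartheta_l>0$ such that $\sum_\Lambda Y_e^{\vartheta_l}>\alpha^d/l$ has probability at most $\exp\{-\beta\alpha^d/(2l)\}$. These events are negligible by \eqref{room}, and we discard them.

Fix a countable set of flows whose closure contains $j^{\mathbf e_1},\dots,j^{\mathbf e_d}$. Let $Y$ be one of the bounded local functions $j_i$ or $j_ij_i'\om_i^{-1}\1\{\om_i\ge\vartheta_l\}$, with $j,j'$ in this set. Let $A\subset\Gamma$ be a box with rational corners. Split the sum $\alpha^{-d}\sum_{x\in\alpha A}Y(x)$ into finitely many sums of independent terms. By Hoeffding's inequality, it deviates from $|A|\langle Y\rangle$ by more than a given rational $\delta>0$ with probability at most $C\e^{-c\alpha^d}$. We discard these events too, which defines $\Ncal_t$. Along our sequence, each $Y(\lfloor\alpha\,\cdot\rfloor)$ then converges weakly$^*$ in $L^\infty(\Gamma)$ to $\langle Y\rangle$.

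Take flows $j^1,\dots,j^d$ from the countable set, and $\varphi\in C_c^\infty(\Gamma;\R^d)$. Put $J_{(x,i)}=\sum_m\varphi_m(x/\alpha)j_i^m(x)$. Since $J$ is bounded and $|\alpha\nabla_eu_t|\le k\alpha$,
\begin{align*}
\om_e(\alpha\nabla_eu_t)^2&\ge2J_e\,\alpha\nabla_eu_t-\min\{J_e^2/\om_e,\,C\alpha\}\\
&\ge2J_e\,\alpha\nabla_eu_t-J_e^2\om_e^{-1}\1\{\om_e\ge\vartheta_l\}-CY_e^{\vartheta_l},
\end{align*}
where $C$ does not depend on $l$. Since flows are divergence free, summation by parts gives
\begin{align*}
\alpha^{-d}\sum_eJ_e\,\alpha\nabla_eu_t&=-\alpha^{-d}\sum_{m,x,i}j_i^m(x)\,u_t(x+\mathbf e_i)\,\alpha\Big[\varphi_m\Big(\frac{x+\mathbf e_i}\alpha\Big)-\varphi_m\Big(\frac x\alpha\Big)\Big]\\
&\to-\sum_m\int u\,\langle j^m\rangle\cdot\nabla\varphi_m.
\end{align*}
Sum the previous inequality over $e\in\Lambda$, pass to the limit, and let $l\to\infty$. This gives
\[
\liminf\alpha^{2-d}\Ecal(u_t)\ge-2\sum_m\int u\,\langle j^m\rangle\cdot\nabla\varphi_m-\sum_{m,m'}(j^m,j^{m'})_\Hcal\int\varphi_m\varphi_{m'}.
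\]
Now let $j^m\to j^{\mathbf e_m}$ in $\Hcal$ and put $\psi=\Sigma\varphi$. By Lemma~\ref{lem:flow}, the limit of the right-hand side is at least $-2\int u\operatorname{div}\psi-\sigma^{-1}\int|\psi|^2$. The supremum over $\psi\in C_c^\infty(\Gamma;\R^d)$ is $\sigma\int|\nabla u|^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:env}]
We may assume $I(z)>0$. Write $z=(\mu,g^2)$, and fix $0<M<I(z)$ and $\eps>0$. In Step~1 we define events $\Omega_t$ with $\Pr(\Omega_t^{\rm c})\le\e^{-M\gamma_t}$. A {\it test sequence} consists of times $t\to\infty$, environments in $\Omega_t$, and profiles $h_t$ with $z_t(h_t)\to z$ and $t\Ecal(h_t)\le M\gamma_t$. We will construct random variables $Z_t$ such that $\langle\e^{Z_t}\rangle\le\e^{\eps\gamma_t}$ and
\begin{equation}\label{goal}
\limsup\gamma_t^{-1}\big(t\Ecal(h_t)+Z_t\big)>M\qquad\text{along every test sequence.}
\end{equation}

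This suffices. Indeed, there is then a neighbourhood $U$ such that, for large $t$ and on $\Omega_t$, at least one of $t\lambda_t(U)$ and $t\lambda_t(U)+Z_t$ exceeds $M\gamma_t$. Otherwise, shrinking $U$ to $z$ would produce a test sequence violating \eqref{goal}. Hence $\langle\e^{-t\lambda_t(U)}\rangle\le\e^{-M\gamma_t}(2+\e^{\eps\gamma_t})$, as required.

In proving \eqref{goal}, we may assume that a test sequence exists, and we pass to subsequences freely. For $D'<D$, let $K'$ be the constant in \eqref{young} with $D'$ in place of $D$. Then
\begin{equation}\label{young2}
t\om_ea^2+D'\om_e^{-\eta}\ge K't^{p/2}|a|^p,\qquad\text{and}\quad K'\uparrow K\text{ as }D'\uparrow D.
\end{equation}

\medskip\noindent{\it Step 1: A priori bounds.} We choose $\Omega_t$ so that every test sequence satisfies
\begin{equation}\label{apriori}
\|\nabla h_t\|_q\le C
\end{equation}
and, outside the trapping case,
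\begin{equation}\label{ui}
\sum_{e\in A_t}|\nabla_eh_t|^q\to0\qquad\text{whenever }|A_t|=o(\alpha^d).
\end{equation}
In (II) and (V), we also remove the event $\Ncal_t$ of Lemma~\ref{lem:hom} from $\Omega_t$. We use H\"older's inequality in the form
\begin{equation}\label{hoelder}
\sum_{e\in A}|\nabla_eh|^{\frac{2a}{a+1}}\le\Ecal(h)^{\frac a{a+1}}\Big(\sum_{e\in A}\om_e^{-a}\Big)^{\frac1{a+1}}.
\end{equation}
The exponent on the left is $p$ for $a=\eta$ and $q$ for $a=d/2$. Put $f_t=\alpha^{d/2}h_t(\lfloor\alpha\,\cdot\rfloor)$, and let $\nabla^tf_t$ be the vector of its difference quotients with step $1/\alpha$. Then $\int|\nabla^tf_t|_q^q=\|\nabla h_t\|_q^q$.

{\it Suppose that $\eta\ge d/2$.} On $\Omega_t$ we require $\sum_\Lambda\om_e^{-\eta}\le C\max\{\gamma_t,\alpha^d\}$. By the exponential Markov inequality, this fails with probability at most $\e^{-2M\gamma_t}$ if $C$ is large. The maximum is $O(\gamma_t)$ in (III) and (IV), and equals $\alpha^d$ in (V). In each case \eqref{hoelder} gives
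\begin{equation}\label{pbound}
\int|\nabla^tf_t|_p^p=\alpha^{\frac{2\eta-d}{\eta+1}}\|\nabla h_t\|_p^p\le C.
\end{equation}
As $p\ge q$, this implies \eqref{apriori}. If $\eta>d/2$, then $p>q$, and it also implies \eqref{ui}.

If $\eta=d/2$ in (V), then $\gamma_t\ll\alpha^d$. By Cram\'er's theorem we may discard, for all $l\in\N$, the events
\[
\sum_{e\in\Lambda}\om_e^{-\eta}\1\{\om_e<1/l\}>|\Lambda|\big(\langle\om_e^{-\eta};\,\om_e<1/l\rangle+1/l\big).
\]
Then $\sum_{A_t\cap\Lambda}\om_e^{-\eta}=o(\alpha^d)$ whenever $|A_t|=o(\alpha^d)$, and \eqref{ui} follows from \eqref{hoelder}.

{\it Suppose that $\eta<d/2$.} Put $\bar\alpha=\max\{\alpha,\alpha_t^*\}$. By \eqref{speeds}, $\gamma_t\le C\bar\alpha^{2\eta}$ and $\Ecal(h_t)\le C\bar\alpha^{-2}$. Let
\[
F=\{e\in\Lambda\colon\om_e<\theta_t\},\qquad W=\sum_{e\in F}\om_e^{-\eta}.
\]
For $D'<D$ we have
\begin{equation}\label{W}
\big\langle\e^{D'W}\big\rangle\le\big(1+C\e^{-c(\log t)^2}\big)^{|\Lambda|}\to1.
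\end{equation}
On $\Omega_t$ we require $W\le C\gamma_t$ and $\sum_{\Lambda\setminus F}\om_e^{-d}\le C\bar\alpha^d$, with $C$ large. The first condition fails with probability at most $\e^{-2M\gamma_t}$, by \eqref{W}. The second fails with probability at most $\exp\{-c\bar\alpha^d\theta_t^{2d}\}$, by Hoeffding's inequality. This is negligible, because $2\eta<d$ and $\bar\alpha$ is at least a power of $t$. Now \eqref{hoelder}, combined with Cauchy--Schwarz in the second estimate, gives
\begin{equation}\label{twobounds}
\sum_{e\in F}|\nabla_eh_t|^p\le C\gamma_tt^{-p/2},\qquad\sum_{e\in A\setminus F}|\nabla_eh_t|^q\le C\big(|A|/\bar\alpha^d\big)^{\frac1{d+2}}\quad\text{for }A\subset\Lambda.
\end{equation}
Since $|\nabla_eh_t|\le1$ and $p<q$, this proves \eqref{apriori}. In (V) we have $\gamma_t\ll t^{p/2}$, and \eqref{ui} follows as well.

\medskip\noindent{\it Step 2: Separating the peaks from the bulk.} By \eqref{apriori}, the $f_t$ are bounded in $BV(\R^d)$. So we may assume that $f_t\to f$ in $L^1$, and $f\in L^2$ by Fatou's lemma. Choose $k_t\to\infty$ so slowly that $f_t\wedge k_t\to f$ in $L^2$ and $k_t\alpha^{-d/2}\to0$. Put
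\[
v_t=\big(h_t-k_t\alpha^{-d/2}\big)_+.
\]
Then $|\supp v_t|\le\alpha^d/k_t^2=o(\alpha^d)$, $|\nabla v_t|\le|\nabla h_t|$, and $h_t-v_t\to0$ uniformly. In the identity
\[
f_t^2=(f_t\wedge k_t)^2+2k_t(f_t-k_t)_++(f_t-k_t)_+^2,
\]
the middle term has integral at most $2\|(f_t\wedge k_t)\1\{f_t>k_t\}\|_2\to0$. Therefore
\begin{equation}\label{defect}
\sum_xv_t(x)^2\delta_{x/\alpha}\to\nu:=\mu-f^2\,\d x\ge0.
\end{equation}
In particular, $f=0$ outside $G$. Outside the trapping case, \eqref{ui} and \eqref{sobolev} give $\|v_t\|_2\to0$. Then $\mu=f^2\,\d x$ and $h_t\to0$ pointwise, so $\Tcal(z)=0$.

For fixed $k$, put $u_t=(\alpha^{d/2}h_t)\wedge k$. Once $k_t\ge k$, we have $|\nabla h_t|\ge|\nabla v_t|+\alpha^{-d/2}|\nabla u_t|$. Hence
\begin{equation}\label{split}
t\Ecal(h_t)\ge t\Ecal(v_t)+t\alpha^{-2}\cdot\alpha^{2-d}\Ecal(u_t).
\end{equation}

\medskip\noindent{\it Step 3: Regimes {\rm(I)}, {\rm(II)} and {\rm(V)}.} In (II) and (V), apply Lemma~\ref{lem:hom} in \eqref{split} and let $k\to\infty$. This gives
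\begin{equation}\label{bulk}
\liminf\gamma_t^{-1}t\Ecal(h_t)\ge\Bcal(f)+\liminf\gamma_t^{-1}t\Ecal(v_t).
\end{equation}
In (V), \eqref{goal} follows with $Z_t=0$.

In (I) we have $|\Lambda|=o(\bar\alpha^d)$. So \eqref{sobolev} and \eqref{twobounds} give
\[
\|h_t-v_t\|_2^q\le C\big(k_t\alpha^{-d/2}\big)^{q-p}+o(1)\to0.
\]
Thus $f=0$, and \eqref{bulk} holds in (I) too.

In (I) and (II), take $Z_t=D'W$, which is admissible by \eqref{W}. We may assume that the bounded sequence $Z_t/\gamma_t$ converges. By \eqref{twobounds}, $\eps_t:=\sum_{e\notin F}|\nabla_ev_t|^q\to0$. Choose $\delta_t\to0$ so slowly that $\delta_t^{-2}\eps_t^{p/q}\to0$ and $\delta_t^{-2}=o(\alpha^{2\eta})$. Put $w_t=(v_t-\delta_t)_+$. Then $|\supp w_t|\le\delta_t^{-2}$, and \eqref{sobolev} and \eqref{twobounds} yield
\[
\|v_t-w_t\|_2^q\le C\big(\eps_t+\delta_t^{q-p}\big)\to0,\qquad\sum_{e\notin F}|\nabla_ew_t|^p\le2d\,\delta_t^{-2}\eps_t^{p/q}\to0.
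\]
In particular, $\|\nabla w_t\|_p$ is bounded. Lemma~\ref{lem:cc} applies along a subsequence, with $\nu$ from \eqref{defect}. It shows that $z$ has the form \eqref{decomp} and that $\liminf K\|\nabla w_t\|_p^p\ge\Tcal(z)$. By \eqref{young2},
\[
t\Ecal(v_t)+Z_t\ge K'\gamma_t\sum_{e\in F}|\nabla_ew_t|^p=K'\gamma_t\big(\|\nabla w_t\|_p^p-o(1)\big).
\]
Together with \eqref{bulk}, this bounds the left-hand side of \eqref{goal} from below by $(K'/K)I(z)$. This exceeds $M$ if $D'$ is close to $D$.

\medskip\noindent{\it Step 4: Regime {\rm(III)}.} The first part of this step also applies in (IV). By \eqref{pbound}, we may assume that
\[
\kappa_t:=\gamma_t^{-1}t^{p/2}\sum_{e=(x,i)}|\nabla_eh_t|^p\delta_{x/\alpha}\to\kappa
\]
weakly. We have $\nabla^tf_t\to\mathrm Df$ as distributions. Hence $f\in W^{1,p}$ if $p>1$, and $f\in BV$ if $p=1$. By weak lower semicontinuity, $\kappa\ge|\nabla f|_p^p\,\d x+\sum_i|\mathrm D_i^{\rm s}f|$, where the last term vanishes for $p>1$.

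If $\eta=d/2$, then Lemma~\ref{lem:cc} applies to $w_t=v_t$. It shows that $z$ has the form \eqref{decomp}, and it bounds the atoms of $\kappa$ from below. If $\eta>d/2$, then $\mu$ has no atoms, by Step~2. The derivative of a $BV$ function has no atoms in $d\ge2$. So these lower bounds for $\kappa$ are mutually singular, and they add up to
\begin{equation}\label{kappa}
\kappa\ge|\nabla f|_p^p\,\d x+\kappa^{\rm s},\qquad\kappa^{\rm s}:=\sum_i|\mathrm D_i^{\rm s}f|+\|\nabla g\|_p^p\,\delta_0+\chi\sum_km_k^{p/2}\delta_{x_k}.
\end{equation}
Note that $f$ and the finite singular measure $\kappa^{\rm s}$ are determined by $z$.

In (III), take $Z_t=D'\sum_\Lambda\om_e^{-\eta}$. Then $\log\langle\e^{Z_t}\rangle=O(\alpha^d)=o(\gamma_t)$. By \eqref{young2} and \eqref{kappa}, the left-hand side of \eqref{goal} is at least $K'\kappa(\R^d)\ge(K'/K)I(z)$. This exceeds $M$ if $D'$ is close to $D$.

\medskip\noindent{\it Step 5: Regime {\rm(IV)}.} Here $\gamma_t\sim s^p\alpha^d$ and $I(z)=s^{-p}\int\Phi(s\nabla f)+K\kappa^{\rm s}(\R^d)<\infty$. We combine the cell formula \eqref{cell}, an annealed analogue of that of Dal Maso and Modica \cite{DM86}, with a localisation in the manner of Fonseca and M\"uller \cite{FM92}.

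Let $l_y$ be the affine function with value $sf(y)$ at $y$ and gradient $\xi_y=s\nabla f(y)$. Since $f\in BV$, for almost every $y$ the mean of $|sf-l_y|$ over the cube of side $r$ centred at $y$ is $o(r)$; see \cite[Section~6.1]{EG92}. Fix $\delta>0$. By this fact and Lebesgue's differentiation theorem, for almost every $y\in\Gamma$ all sufficiently small closed cubes $S\subset\Gamma$ centred at $y$ satisfy
\begin{gather}
\kappa^{\rm s}(S)\le\delta|S|,\qquad\int_S\Phi(s\nabla f)\le|S|\big(\Phi(\xi_y)+\delta\big),\label{vit1}\\
(1+|\xi_y|)^2\,\big|\{x\in S\colon|sf(x)-l_y(x)|\ge\dist(x,\partial S)\}\big|\le\delta|S|.\label{vit2}
\end{gather}
Vitali's covering theorem provides finitely many disjoint such cubes $S_j$, with centres $y_j$, such that the integral of $1+\Phi(s\nabla f)$ over $\Gamma\setminus\bigcup_jS_j$ is at most $\delta$. Let $Q_j$ be a largest lattice cube in $\alpha S_j$. Let $\Lambda'$ be the set of bonds of $\Lambda$ that are not based in any $Q_j$. Define
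\[
Z_t=D'\sum_{e\in\Lambda'}\om_e^{-\eta}+\sum_j\Big(|Q_j|\Phi(\xi_{y_j})-\Ccal(Q_j,\xi_{y_j})\Big).
\]
All summands are independent. Since $\Phi\le\Phi_n$ for all $n$, the exponential of each summand in the second sum has expectation at most one. Thus $\log\langle\e^{Z_t}\rangle\le C_{D'}\delta\gamma_t$.

Put $\tilde h_t=s\alpha^{1+d/2}h_t$. Since $s_t\to s$ and $t\Ecal(h_t)\le M\gamma_t$, we have $t\Ecal_{Q_j}(h_t)=\Ecal_{Q_j}(\tilde h_t)+o(\gamma_t)$. Apply Lemma~\ref{lem:clamp} to $\tilde h_t$ and the affine function $\alpha l_{y_j}(\cdot/\alpha)$. As $f_t\to f$ in measure, \eqref{vit2} gives
\[
t\Ecal_{Q_j}(h_t)\ge\Ccal(Q_j,\xi_{y_j})-C\delta|S_j|\alpha^d-o(\gamma_t).
\]
On $\Lambda'$ we use \eqref{young2}. Together with \eqref{kappa} and \eqref{vit1}, this yields
\begin{align*}
\liminf\gamma_t^{-1}\big(t\Ecal(h_t)+Z_t\big)&\ge K'\kappa\Big(\R^d\setminus\bigcup_jS_j\Big)+s^{-p}\sum_j|S_j|\Phi(\xi_{y_j})-C\delta\\
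&\ge(K'/K)I(z)-C\delta,
\end{align*}
with $C$ independent of $\delta$. Choosing first $D'$ close to $D$ and then $\delta$ small gives \eqref{goal} and $\langle\e^{Z_t}\rangle\le\e^{\eps\gamma_t}$. This proves the proposition, and with it Theorem~\ref{thm:main}.
\end{proof}

\end{document}
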